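# An exact threshold for colouring random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n$ be the graph on $n$ independent random points of $\mathbb R^d$ in which points at distance at most $r$ are adjacent, and let $\sigma$ be the maximum density of the points. McDiarmid and Müller found a constant $t_0$ such that, if $\sigma nr^d\sim t\ln n$, then $\chi(G_n)/\omega(G_n)\to1$ precisely when $t\le t_0$. They obtained the equality $\chi(G_n)=\omega(G_n)$ only for $nr^d\le n^{-\alpha}$. We prove that in the plane equality holds with high probability in the whole range below $t_0$, which is best possible. The norm may be any norm whose unit circle has a positively curved arc, and the density any Hölder density on a bounded convex set. For uniform points and $0<t<t_0$ we deduce that $\chi(G_n)$ has bounded fluctuations and follows a discrete Gumbel law. For every dimension, norm and bounded density we prove equality when $nr^d\le(\ln n)^{-3/2}$.

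## 1 Introduction and statement of results

We first fix the model and state our three theorems. We then list the known results on which the proofs rest, and outline the argument.

### 1.1 Some definitions and notation

Fix a norm on $\mathbb R^d$ and a probability density $f$ with finite essential supremum $\sigma$. Let $X_1,X_2,\dots$ be independent with density $f$, and let $r=r(n)\to0$. The graph $G_n$ has vertices $X_1,\dots,X_n$, two of them being adjacent when their distance is at most $r$. We write $\chi$ and $\omega$ for chromatic and clique number, *whp* for "with probability tending to 1", and
$$t(n)=\sigma nr^d/\ln n .$$

The measure of a set $E$ is $|E|$, and the size of a finite set $Y$ is $\#Y$. Balls $B(x;\rho)$ are closed. Put $D=B(0;\frac12)$, $v=|D|$ and $H(x)=x\ln x-x+1$. For $t>0$ define $s=s(t)>0$ by $vH(e^s)=1/t$, and put $f_\omega(t)=ve^{s}$. The letters $c,C$ denote positive constants, which may change from line to line and may depend on parameters already fixed.

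### 1.2 Main results

Building on McDiarmid [8] and Penrose [14], McDiarmid and Müller [9] showed that if $t(n)\to t\in(0,\infty)$ then almost surely
$$\chi(G_n)\sim f_\chi(t)\,\sigma nr^d,\qquad \omega(G_n)\sim f_\omega(t)\,\sigma nr^d,$$
with $f_\chi$ as in Section 1.3. If the unit ball has packing density less than 1, there is a constant $0<t_0<\infty$ such that $f_\chi(t)=f_\omega(t)$ precisely for $t\le t_0$. Below this threshold their theorem gives $\chi-\omega=o(\omega)$. They proved $\chi=\omega$ only when $nr^d\le n^{-\alpha}$ for a fixed $\alpha>0$, in which case $\omega$ stays bounded.

Our first two theorems use the following assumptions.

* **(N)** $d=2$, and the unit circle contains a $C^2$ arc of positive curvature.
* **(D)** $f$ is Hölder continuous on a bounded convex set and vanishes outside it.

Assumption (N) holds for the Euclidean norm and for every $\ell_p$ norm with $1<p<\infty$. It implies that $t_0$ is finite, since only parallelograms and hexagons have packing density 1 (see [13]).

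**Theorem 1.1.** *Assume (N) and (D).*

1. *If $\limsup t(n)<t_0$, then $\chi(G_n)=\omega(G_n)$ whp.*
2. *If $\liminf t(n)>t_0$, then $\chi(G_n)>\omega(G_n)$ whp.*

Part 2 is contained in [9, Corollary 1.5]. We include it to show that the range in part 1 is optimal.

Müller [10] proved that $\chi(G_n)$ is concentrated on two values when $t(n)\to0$. Its distribution for larger $r$ was left open in [9]. We determine it below the threshold.

**Theorem 1.2.** *Assume (N), let the points be uniform on the unit square, and let $t(n)\to t\in(0,t_0)$. There are numbers $a_n=f_\omega(t(n))\,nr^2+O((\ln n)^{1/3})$ such that*
$$\sup_{k\in\mathbb Z}\Big|\mathbb P(\chi(G_n)\le k)-\exp\big(-e^{-s(t)(k-a_n)}\big)\Big|\to0 .$$

Otsuka [12] proved a law of this type for the maximum degree. For the clique number, Nagy [11] obtained large deviation principles, and a Gumbel law when $d=1$ and $t(n)\to\infty$.

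Our last result needs neither (N) nor (D).

**Theorem 1.3.** *For every dimension, norm and bounded density, if $nr^d\le(\ln n)^{-3/2}$ then $\chi(G_n)=\omega(G_n)$ whp.*

### 1.3 Results used in the proofs

From now on we rescale space by $1/r$, so that adjacency means distance at most 1. We identify a finite point set with its graph.

As in [9], a measurable $\varphi\ge0$ is *feasible* if it sums to at most 1 over every set whose points are pairwise more than 1 apart. It is *$\beta$-feasible* if $x\mapsto\varphi(\beta x)$ is feasible. It is *tidy* if it is bounded, has bounded support, and each set $\{\varphi>a\}$ with $a>0$ has the same measure as its closure. Feasible functions are at most 1 and are integrable [9, Lemma 5.3]. Put
$$\Lambda_\varphi(y)=\int(e^{y\varphi}-1),\qquad \xi(\varphi,t)=\min_{y>0}\frac{1/t+\Lambda_\varphi(y)}{y},\qquad M(V,\varphi)=\sup_x\sum_{y\in V}\varphi(y-x).$$
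Differentiating in $y$ shows that $\xi$ is the weighted integral of [9]. The function $f_\chi(t)$ is the supremum of $\xi(\varphi,t)$ over feasible $\varphi$.

**(R1)** [9, Theorems 1.2 and 1.8, Proposition 1.6, Lemma 3.10]

* If $nr^d\le n^{-\alpha}$, then $\chi=\omega$ whp.
* In the *sparse case*, where $nr^d=n^{o(1)}$ and $t(n)\to0$, put $k_n=\ln n/\ln(\ln n/(nr^d))$. Whp both $\omega$ and the largest number of points in a ball of any fixed radius are $(1+o(1))k_n$.
* In the *intermediate case*, where $t(n)\to t\in(0,\infty)$, put $k_n=f_\omega(t)\sigma nr^d$. Whp $\omega\sim k_n$, and $M(G_n,\varphi)\le(\xi(\varphi,t)+o(1))\sigma nr^d$ for each tidy $\varphi$.

**(R2)** [9, Lemma 5.2] For each $\varepsilon>0$ there are finitely many tidy $(1+\varepsilon)$-feasible functions $\varphi_l$ such that $\chi(V)\le(1+\varepsilon)\max_lM(V,\varphi_l)+C$ for every finite $V$.

**(R3)** In a normed plane, every set of diameter at most 1 lies in a convex body $A$ of *width 1*, meaning $A-A=2D$ [5]. Such a body has area at least $c$, and every point outside it is more than 1 away from some point of it. The convex subsets of a fixed disc have an $\eta$-net of size $\exp(C\eta^{-1/2})$ in the Hausdorff distance [2].

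**(R4)** We use the Mecke formula, and the Harris inequality that an increasing and a decreasing event of a Poisson process are negatively correlated [7].

**(R5)** A vertex-critical $l$-chromatic graph with connected complement has at least $2l-1$ vertices (Gallai [6]).

Call a planar set *elementary* if it has the form $C_1\setminus(C_2\cup C_3)$ with the $C_i$ convex. We need one simple estimate.

**(R6)** Let $T$ be a rectangle, let $\gamma>0$, and take a Poisson process of intensity $\mu\le\mu_0$. With probability at least $1-Ce^{-c\mu_0|T|}$, every elementary $E\subseteq T$ contains $\mu|E|\pm\gamma\mu_0|T|$ points. Here $c,C$ depend only on $\gamma$.

To see this, cut $T$ into $u^2$ congruent cells and apply the Chernoff bound to each. The boundary of an elementary set meets only $O(u)$ cells.

By passing to subsequences and using (R1), we need only treat the sparse and intermediate cases. We may also replace $G_n$ by the Poisson process $\mathcal P=\{X_1,\dots,X_{n'}\}$, where $n'\sim\mathrm{Po}(n+n^{2/3})$. Indeed, whp $n\le n'\le n+2n^{2/3}$, so (R1) carries over. A given largest clique of $\mathcal P$ has $O(\ln n)$ points, so whp it lies in $G_n$. Thus $\omega(G_n)=\omega(\mathcal P)$ whp, and it suffices to show that $\chi(\mathcal P)=\omega(\mathcal P)$ whp.

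### 1.4 Plan of proofs

A nearly largest clique $K$ almost fills a translate of $D$. (For a related localisation result see [3].) Points just outside $K$ have to borrow colours from nearly antipodal points of $K$, which is a matching problem. Hall's condition holds for every *clique* of outside points, since $K$ is largest. A violating set must therefore wind around $K$.

Section 3 shows that such a set can be cut along any diameter near which the points are evenly spread at all scales. Section 4 shows that suitable diameters are very likely to exist. Section 5 extends the colouring to the whole graph without adding a colour. That step uses the consequences of $t<t_0$ derived in Section 2. The other two theorems are proved in Section 6.

## 2 The weighted integral below the threshold

In Sections 2–5 we assume (N). Put $s_0=s(t_0)$ and $b=e^{s_0}>1$.

**Lemma 2.1.** *Every feasible $\varphi$ satisfies $\int_{D^c}\varphi\le b\int_D(1-\varphi)$.*

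*Proof.* Let $\rho$ equal $b$ on $D$ and 1 elsewhere, so that $\int H(\rho)=1/t_0$. Integrating Young's inequality $y\varphi\rho\le H(\rho)+e^{y\varphi}-1$ and minimising over $y$ gives $\int\rho\varphi\le\xi(\varphi,t_0)\le f_\chi(t_0)=vb$. ∎

**Lemma 2.2.** *Let $t<t_0$. If $\varphi_i$ are feasible and $\liminf\xi(\varphi_i,t)\ge f_\omega(t)$, then $\int\varphi_i(1-\varphi_i)\to0$.*

*Proof.* Write $s=s(t)>s_0$ and $\Lambda_i=\Lambda_{\varphi_i}$. Let $y_i$ attain the minimum defining $\xi(\varphi_i,t_0)$. Since $\xi(\varphi_i,t_0)\le vb$, we have $y_i\ge c$ and
$$\Lambda_i(y_i)\le v\big(e^{s_0}(1+y_i-s_0)-1\big)\le v(e^{y_i}-1).\tag{2.1}$$
If $y_i\ge s$, then
$$\xi(\varphi_i,t)\le vb+\frac{1/t-1/t_0}{s}=vb+\frac vs\int_{s_0}^sye^y\,dy,$$
and the right side is a constant smaller than $ve^s$. So $y_i<s$ for large $i$.

For $0\le x\le 1$ let $U_y(x)=(e^{yx}-1)/(e^y-1)$, which is non-increasing in $y$. As $f_\omega(t)=(1/t+v(e^s-1))/s$, the hypothesis gives $\Lambda_i(s)\ge v(e^s-1)-o(1)$. Hence
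$$v-o(1)\le\int U_s(\varphi_i)\le\int U_{y_i}(\varphi_i)\le v .$$
The second inequality in (2.1) is tight only at $s_0$, so $y_i\to s_0$. Finally, $U_y(x)-U_s(x)\ge cx(1-x)$ for $y\le(s_0+s)/2$, and the lemma follows. ∎

## 3 Deterministic results near a large clique

Call two points *compatible* if their distance exceeds 1, so that they may share a colour.

### 3.1 Polar coordinates

Let $u_\alpha=(\cos\alpha,\sin\alpha)$. Fix a compact interval $I$ in the interior of the set of normal angles of the curved arc. For $\alpha\in I$ let $e_\alpha\in\partial D$ have outer normal $u_\alpha$.

Given a centre $o$, the *height* of a point $x$ is $z=\|x-o\|-\frac12$. Given also $\alpha\in I$, its *angle* $\theta$ is the Euclidean angle from $e_\alpha$ to $x-o$. We write $[\theta]$ for the distance from $\theta$ to $\pi\mathbb Z$. The area element is $(1+2z)\varrho(\theta)\,dz\,d\theta$, where $\varrho$ has period $\pi$ and $c\le\varrho\le C$.

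Fix $\theta_1>0$ so small that, for all $\alpha\in I$, directions with $[\theta]\le2\theta_1$ point well inside the curved arc or its reflection. The *offset* $\psi$ of two points $x,x'$ is the angle between $x-o$ and $o-x'$.

**Lemma 3.1.** *There is a constant $c_1>0$ for which the following hold.*

1. *Compatible points have heights with $z+z'>0$. If both heights are at most $\frac1{10}$, and the angle defining their offset contains a direction with $[\theta]\le\theta_1$, then $\sqrt{z+z'}>c_1\psi$.*
2. *Let $Y$ be finite, and let $\zeta(\theta)$ be the height of the boundary of $\operatorname{conv}((o+D)\cup Y)$ at angle $\theta$. Every point of $o+D$ with angle $\theta+\pi$ and height above $-\zeta(\theta)$ is compatible with a point of $Y$.*

*Proof.* The first assertion is the triangle inequality. For the next, write $x-o=(1+2z)e$ and $o-x'=(1+2z')e'$ with $e,e'\in\partial D$. Then $\|x-x'\|=2(1+z+z')\|y\|$ for some $y$ in the middle third of the chord $ee'$. This chord cuts off a curved piece of $\partial D$ of length at least $c\psi$, so the function $\frac12-\|\cdot\|$ reaches $c\psi^2$ on it. That function is concave and nonnegative on the chord, so it is at least $c\psi^2/3$ at $y$. Part 1 follows.

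In part 2, the given point is more than 1 away from the boundary point at angle $\theta$. By convexity it is more than 1 away from a point of $(o+D)\cup Y$, and this point must be in $Y$. ∎

### 3.2 Round directions

Let $A$ have width 1, and put $\Delta=v-|A|$. Its support function can be written as
$$h_A(\alpha)=h_D(\alpha)+\langle o_A,u_\alpha\rangle+g(\alpha),$$
where $g$ contains only odd harmonics of order at least 3. From $|A|=\frac12\int(h_A^2-h_A'^2)$ we get $\Delta=\frac12\int(g'^2-g^2)$. Hence
$$\int(g^2+g'^2)\le\tfrac52\Delta,\qquad \sup|g|\le C\sqrt\Delta.\tag{3.1}$$

For $\alpha\in I$ put $o_\alpha=o_A+g(\alpha)u_\alpha+g'(\alpha)u_{\alpha+\pi/2}$. The points $o_\alpha\pm e_\alpha$ lie on $\partial A$. Coordinates "at $\alpha$" will always have centre $o_\alpha$.

Let $\gamma,\varepsilon,\ell,\eta>0$. Let $A^+$ be the set of points within $\eta$ of $A$, and let $A^-=\{x:B(x;\eta)\subseteq A\}$. Put $z_0(\theta)=\gamma\max([\theta],\ell)^2$. Call $\alpha\in I$ *round* if $\|o_\alpha-o_A\|\le\ell$ and, in the coordinates at $\alpha$,

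* every point of $A^+$ has $z\le\min(z_0(\theta),\varepsilon)$, and
* every point outside $A^-$ with $[\theta]\le\theta_1$ has $z\ge-z_0(\theta)$.

**Lemma 3.2.** *Given $\gamma$ and $\varepsilon$, there is $c_2>0$ such that, if $\ell\le c_2$ and $\Delta,\eta\le c_2\ell^2$, the round directions have measure at least $\frac34|I|$.*

*Proof.* The measure $h_A+h_A''$ is nonnegative, and together with its shift by $\pi$ it sums to $2(h_D+h_D'')$. So $g''$ is bounded near $I$, and $p(\alpha)=o_\alpha-o_A$ is Lipschitz there.

By (3.1) and the Hardy–Littlewood maximal inequality, all $\alpha\in I$ outside a set of measure $|I|/4$ satisfy $\int_{\alpha-x}^{\alpha+x}\|p\|^2\le C\Delta x$ for all $x\le c$. Fix such an $\alpha$. Since $p$ is Lipschitz and $\Delta\le c_2\ell^2$, we get
$$\|p(\alpha')\|\le Cc_2^{1/3}\max(|\alpha'-\alpha|,\ell)\qquad\text{for }|\alpha'-\alpha|\le c .$$

The function $g_0=h_A-h_{o_\alpha+D}$ vanishes at $\alpha$, changes sign under a shift by $\pi$, and satisfies $|g_0'(\alpha')|\le C(\|p(\alpha')\|+\|p(\alpha)\|)$. Also $\sup|g_0|\le Cc_2^{1/3}\ell$ by (3.1). Therefore
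$$|g_0(\alpha')|\le Cc_2^{1/3}\max([\alpha'-\alpha],\ell)^2\qquad\text{for all }\alpha'.$$
Evaluating at a normal of $D$ in direction $\theta$ shows that points of $A$ have $z\le\min(z_0(\theta)/8,\varepsilon/2)$, provided $c_2$ is small. We may assume that $\gamma\le c_1^2$.

Now let $y\notin A$ have negative height and $[\theta]\le\theta_1$. It is compatible with some $x\in A$. If $\psi$ is their offset, Lemma 3.1 gives
$$z(y)>c_1^2\psi^2-\tfrac\gamma8\big(\max([\theta],\ell)+\psi\big)^2\ge-z_0(\theta)/4 .$$
The same argument applies for $[\theta]$ slightly above $\theta_1$. Passing from $A$ to $A^\pm$ changes these bounds by $O(\eta)$, which is absorbed when $c_2$ is small. ∎

### 3.3 Cutting a set that violates Hall's condition

Let $K\subseteq A^+$ be a clique of size $m$. Let $O$ be a finite set of further points, none in $A^-$, such that $K$ is a largest clique of $K\cup O$. The *shell* consists of the points of $O$ within distance $\varepsilon$ of $A$. For $Y\subseteq O$ let $N(Y)$ be the set of points of $K$ compatible with some point of $Y$. Put
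$$\operatorname{def}=\max\{\#Y-\#N(Y):Y\text{ a subset of the shell}\}.$$
By the deficiency form of Hall's theorem, $K$ and its shell can be coloured with $m+\operatorname{def}$ colours.

Put $b'=\sqrt b$, and let $M$ be a large constant. The *window* $W_\alpha(w)$ is the set $\{[\theta]\le2Mw,\ |z|\le4w^2\}$ in the coordinates at $\alpha$. It has two antipodal components. The *scales* are the numbers $w=2^i\ell\le3\sqrt\varepsilon$ with $i\ge0$. A round direction $\alpha$ is *good* if, at every scale $w$, each elementary set $E$ inside a component of $W_\alpha(w)$ satisfies
$$\#(K\cap E)\ge\frac mv|E\cap A|-\gamma mw^3,\tag{3.2}$$
$$\#(O\cap E)\le\frac m{b'v}|E|+\gamma mw^3.\tag{3.3}$$

**Lemma 3.3.** *There is an $M$ such that the following holds for all small enough $\gamma,\varepsilon$ and all $\ell\le\sqrt\varepsilon$. If $\alpha$ is good, then*
$$\operatorname{def}\le\#(O\cap W_\alpha(\ell))\le C_1m\ell^3,$$
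*where $C_1$ is a constant.*

*Proof.* The second inequality follows from (3.3). For the first, put $L=6/c_1$, and assume $M\ge 2L$ and $\gamma\le1/(4M^2)$. Choose an inclusion-minimal $Y$ attaining $\operatorname{def}$. Its points have height at most $2\varepsilon$, and minimality gives
$$\#\big(N(Y)\setminus N(Y\setminus Z)\big)<\#Z\qquad\text{for }\emptyset\ne Z\subseteq Y.\tag{3.4}$$

**Claim.** Every point of $Y$ has $z\le\ell^2+[\theta]^2/M^2$.

Suppose not. Let $y_*\in Y$ maximise $z-[\theta]^2/M^2$. Write $w^2$ for its height and $\theta_*$ for its angle, so that $w>\ell$ and $[\theta_*]\le Mw$. By maximality, a point of $Y$ at angle $\psi$ from $y_*$ has
$$z\le(w+\psi/M)^2.\tag{3.5}$$
Let $S(a)$ be the sector $|\theta-\theta_*|\le a$, and let $S'(a)$ be the opposite sector. Define $\zeta$ as in Lemma 3.1 from the set $Y\cap S(Mw)$, and put
$$F(a)=\int_{|\theta-\theta_*|\le a}\zeta\varrho\,d\theta .$$
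By (3.5) we have $\zeta\le4w^2$. Since $\partial D$ is $C^2$ near direction $\theta_*$, we have $\zeta\ge w^2/2$ within angle $cw$ of $\theta_*$. Hence
$$F(w)\ge cw^3,\qquad F(Mw)\le CMw^3,\tag{3.6}$$
with $c,C$ independent of $M$.

We apply (3.2) and (3.3) at the scale lying in $[w,2w)$. Let $a\le Mw$. By roundness, $Y\cap S(a)$ lies in the part of $S(a)$ between heights $-4\gamma M^2w^2$ and $\zeta$. This set is elementary, so
$$\#(Y\cap S(a))\le\frac m{b'v}(1+8w^2)F(a)+C\gamma M^3mw^3.\tag{3.7}$$
The points of $(o_\alpha+D)\cap S'(a)$ compatible with a point of $Y\cap S(Mw)$ also form an elementary set in the window. By Lemma 3.1 its area is at least $(1-8w^2)F(a)$. By roundness all but $C\gamma M^3w^3$ of this area lies in $A$. Thus
$$\#(N(Y)\cap S'(a))\ge\frac mv(1-8w^2)F(a)-C\gamma M^3mw^3.\tag{3.8}$$

Now let $w\le a\le(M-L)w$, let $x\in K\cap S'(a)$, and let $y\in Y\setminus S(a+Lw)$. Their offset $\psi$ exceeds $Lw$. Roundness gives $z(x)\le w^2$, and (3.5) gives $z(y)\le(2w+\psi/M)^2$. Hence
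$$z(x)+z(y)\le(3w+\psi/M)^2\le c_1^2\psi^2,$$
so $x$ and $y$ are not compatible. Taking $Z=Y\cap S(a+Lw)$ in (3.4), we obtain
$$\#(N(Y)\cap S'(a))<\#(Y\cap S(a+Lw)).$$
When $\gamma$ and $\varepsilon$ are small in terms of $M$, this combines with (3.6)–(3.8) to give $F(a+Lw)\ge\sqrt{b'}\,F(a)$. So $F(Mw)/F(w)$ is exponentially large in $M$, contradicting (3.6) for large $M$. This proves the claim.

By the claim and roundness, the points of $Y$ with $[\theta]\le M\ell$ lie in $W_\alpha(\ell)$. The line through $o_\alpha$ in direction $e_\alpha$ splits the other points of $Y$ into sets $Y_+$ and $Y_-$.

Take $y\in Y_+$, and let $x\in Y_+\cup K$ lie in the same closed half-plane. The angle defining their offset $\psi$ contains one of the directions $\pm e_\alpha$, and $\psi\ge[\theta(x)]+[\theta(y)]\ge M\ell$. Both heights are therefore at most $2\psi^2/M^2$, so $x$ and $y$ are not compatible. Thus $Y_+$ is a clique and $N(Y_+)$ lies in the opposite open half-plane. The same holds for $Y_-$, so $N(Y_+)$ and $N(Y_-)$ are disjoint.

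Finally, $(K\setminus N(Y_\pm))\cup Y_\pm$ is a clique, so $\#Y_\pm\le\#N(Y_\pm)$. Hence $\#Y-\#N(Y)\le\#(Y\cap W_\alpha(\ell))$. ∎

We fix such $M$, $\gamma$ and $\varepsilon$ from now on.

## 4 Probability estimates for one clique

In this section $\mathcal P$ has constant intensity $\lambda$, and $m\ge bv\lambda$ is large. All constants are uniform in $m$ and $\lambda$.

Order cliques first by size and then by the sum of their first coordinates. Let $K$ be the greatest clique in $B_0=B(0;10)$, and let $O$ be the set of other points in $B_0$. Let $\mathcal K_m$ be the event that $\#K=m$ and $K\subseteq B(0;5)$. Put
$$q_m=\mathbb P(\#K\ge m),\qquad\pi_m=\mathbb P(\mathrm{Po}(\lambda v)=m),\qquad\eta=m^{-2/3}.$$

### 4.1 Preliminaries

By (R3) there is a list of at most $\exp(Cm^{1/3})$ bodies of width 1 that forms an $\eta$-net for all such bodies in $B(0;11)$. Let $A(K)$ be the first listed body within $\eta$ of a body of width 1 containing $K$. On $\mathcal K_m$, with $A=A(K)$, we have $K\subseteq A^+$ and $O\cap A^-=\emptyset$. So Section 3.3 applies.

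Fix a listed body $A$, and let $K'$ be a Poisson process on $A^+$ of intensity $m/|A^+|$. For any property $\mathcal E$,
$$\mathbb P(\mathcal K_m,\ A(K)=A,\ K\in\mathcal E)\le\pi_m\exp\big(Cm^{1/3}-cm\Delta(A)\big)\,\mathbb P(K'\in\mathcal E).\tag{4.1}$$
Indeed, by the Mecke formula the left side is at most $e^{-\lambda|A^-|}(\lambda|A^+|)^m/m!$ times the probability that $m$ uniform points of $A^+$ have property $\mathcal E$. Since $|A^\pm|=v-\Delta+O(\eta)$, the first factor is at most $\pi_m\exp(-(m/v-\lambda)\Delta+Cm\eta)$. Replacing the uniform points by $K'$ costs a factor $C\sqrt m$.

A union bound over the sets $A^+$ similarly gives
$$\pi_m\le q_m\le e^{Cm^{1/3}}\pi_m.\tag{4.2}$$

Next, for $1\le j\le m$,
$$\lambda^j\big(\mathbb P(\mathcal K_m)+\pi_m\big)\le(Cm)^jq_{m+j}.\tag{4.3}$$
For $\pi_m$ this is immediate. On $\mathcal K_m$, add $j$ points inside a body of width 1 containing $K$. The clique number of $B_0$ becomes $m+j$, and every largest clique contains all the new points. So the new points can be identified in at most $\binom{m+j}j$ ways, and the Mecke formula gives (4.3).

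Given $K$, the process $\mathcal P\setminus K$ is Poisson conditioned on a decreasing event, namely that no greater clique appears in $B_0$. By the Harris inequality, for every increasing event $\mathcal J$, which may depend on $K$,
$$\mathbb P(\mathcal P\setminus K\in\mathcal J\mid K)\le\mathbb P_\lambda(\mathcal J).\tag{4.4}$$
Here $\mathbb P_\lambda$ is the law of an unconditioned Poisson process of intensity $\lambda$.

Call $K$ *$\gamma_1$-uniform* if, for some centre $o$, the body $A(K)$ is within Hausdorff distance $\gamma_1$ of $o+D$ and every elementary $E$ satisfies
$$\#(K\cap E)=\frac mv|E\cap(o+D)|\pm\gamma_1m .$$
For fixed $\gamma_1$, (3.1), (4.1) and (R6) give
$$\mathbb P(\mathcal K_m,\ K\text{ not }\gamma_1\text{-uniform})\le e^{-cm}\pi_m.\tag{4.5}$$
By (4.4), the event $\#O\ge j$ has conditional probability at most $(C\lambda/j)^j$. Using (4.3), we find $\kappa_1=\kappa_1(\gamma_1)>0$ such that for $1\le j\le\kappa_1m$,
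$$\mathbb P(\mathcal K_m,\ K\text{ not }\gamma_1\text{-uniform},\ \#O\ge j)\le e^{-cm}q_{m+j}.\tag{4.6}$$

### 4.2 The deficiency

**Proposition 4.1.** *There are $c,\kappa_2>0$ such that for $1\le j\le\kappa_2m$,*
$$\mathbb P(\mathcal K_m,\ \operatorname{def}\ge j)\le e^{-cm^{1/3}}q_{m+j}.$$

*Proof.* Let $M_2$ be a large constant, and put
$$\ell=\max\big(M_2m^{-1/3},\ (j/(2C_1m))^{1/3}\big).$$
Then $m\ell^2\ge cm^{1/3}j^{2/3}$, and $\ell$ is small when $\kappa_2$ is small.

**Step 1: most round directions are good.** Fix a listed $A$ with $\Delta\le c_2\ell^2$. Consider either (3.2) with $K'$ in place of $K$, or (3.3) with $O$ a Poisson process of intensity at most $m/(b'v)$. We claim that, with probability at least $1-e^{-cm\ell^2}$, the round directions at which the inequality fails at some scale have measure at most $|I|/4$.

For each scale $w$ take a maximal $w$-separated set of round directions. For each member $\alpha$ take two rectangles centred at $o_\alpha\pm e_\alpha$, with sides $M_1w$ and $M_1w^2$, the short side being parallel to $u_\alpha$.

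For a large constant $M_1$, these rectangles cover $W_{\alpha'}(w)$ for every round $\alpha'$ within $w$ of $\alpha$. This is because, in the coordinates at $\alpha'$, their centres have $[\theta]=O(w)$ and $z=O(w^2)$, while the curves of constant height in the window have normals within $O(w)$ of $\pm u_\alpha$. The centres lie within $w$ of $o_A\pm e_\alpha$, so each rectangle meets only $O(1)$ others of its scale.

By (R6), the inequality fails inside a given rectangle with probability at most $e^{-cmw^3}$. If it fails in at least $|I|\ell/(16w^2)$ of the $O(1/w)$ rectangles, then it fails in $\lceil c\ell/w^2\rceil$ disjoint ones. This has probability at most $\exp(C/w-cm\ell w)$. Since $m\ell^3\ge M_2^3$, these bounds sum over the scales to at most $e^{-cm\ell^2}$. Otherwise the affected directions have measure at most $\sum_w|I|\ell/(8w)\le|I|/4$, as claimed.

Call $K$ *tame* if $\Delta(A(K))\le c_2\ell^2$ and (3.2) holds at all scales for a set of round directions of measure at least $|I|/2$. Sum (4.1) over the list, and use Lemma 3.2 and the claim. Since $m\ell^2\ge M_2^2m^{1/3}$, for large $M_2$ we get
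$$\mathbb P(\mathcal K_m,\ K\text{ not tame})\le e^{-cm\ell^2}\pi_m.\tag{4.7}$$

**Step 2: finding a cut.** Fix $K$. Let $\mathcal J$ be the event that $\#O\ge j$ and that $\#(O\cap W_\alpha(\ell))\ge j$ for every good $\alpha$. Adding points to $O$ can only destroy good directions, so $\mathcal J$ is increasing. By Lemma 3.3, $\operatorname{def}\ge j$ implies $\mathcal J$.

Put $\lambda_*=m/(bv)\ge\lambda$. We show that for tame $K$,
$$\mathbb P_{\lambda_*}(\mathcal J)\le\exp(-cm^{1/3}j^{2/3}).\tag{4.8}$$
If $C_1m\ell^3=j/2$, then a good window $W_\alpha(\ell)$ holds fewer than $j$ points. So $\mathcal J$ forces there to be no good direction, and Step 1 applies.

Otherwise $\ell=M_2m^{-1/3}$ and $j$ is bounded. Generate the process by thinning one of intensity $m/(b'v)$. By Step 1, with probability at least $1-e^{-cm\ell^2}$ the denser process has good directions of measure at least $|I|/4$. Choose $c/\ell$ of them with disjoint windows $W_\alpha(\ell)$. Each window holds at most $C_1M_2^3$ points, so the thinning empties it with probability at least $c$, independently of the others. Thinning preserves goodness. So $\mathcal J$ fails with conditional probability at least $1-e^{-c/\ell}$, which proves (4.8).

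**Step 3: changing the intensity.** For every $K$,
$$\mathbb P_\lambda(\mathcal J)\le(C\lambda/j)^j\,\mathbb P_{\lambda_*}(\mathcal J).$$
For $\lambda\ge j$ this follows from monotonicity. For $\lambda<j$, on configurations with at least $j$ points in $B_0$ the density of $\mathbb P_\lambda$ with respect to $\mathbb P_j$ is at most $e^{j|B_0|}(\lambda/j)^j$. Since $j\le\lambda_*$, monotonicity again completes the argument.

Combining this with (4.4), (4.7), (4.8) and (4.3) gives
$$\mathbb P(\mathcal K_m,\ \operatorname{def}\ge j)\le(Cm/j)^j\exp(-cm^{1/3}j^{2/3})\,q_{m+j}.$$
When $j/m$ is small enough, $j\ln(Cm/j)\le\frac c2m^{1/3}j^{2/3}$, and the proposition follows. ∎

## 5 Proof of Theorem 1.1

We return to the process $\mathcal P$ of Section 1.3, in the sparse case or the intermediate case with $t<t_0$. Write $\omega=\omega(\mathcal P)$, and let $\lambda=(1+n^{-1/3})\sigma nr^2$ be the maximum intensity.

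### 5.1 Large cliques

Let $\mathbb L$ be a square lattice whose fundamental cell lies in $B(0;1)$. For $p\in\mathbb L$ let $K_p$ be the greatest clique in $B_p=B(p;10)$. Only $O(r^{-2})=n^{1+o(1)}$ of these balls meet the support of the intensity.

Fix a small $\kappa>0$, and call a clique *large* if it has at least $(1-\kappa)k_n$ points. The size $m$ of a large clique satisfies $m\ge bv\lambda$. By (4.2) and Stirling's formula,
$$\mathbb P(B_p\text{ contains a large clique})\le n^{-1+C\kappa},\tag{5.1}$$
where $C$ does not depend on $\kappa$. The same bound holds for $\pi_m$.

It follows that, for any fixed $R'$, whp no two large cliques are at a distance between 1 and $R'$. Indeed, such cliques lie in disjoint unions of small grid squares, and there are $O(r^{-2})$ relevant pairs of unions. Also, whp none of the $O(1/r)$ balls $B_p$ meeting the boundary of the support contains a large clique.

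By (D), for some $c>0$ the density varies by at most $n^{-2c}$ over each remaining ball. The balls on which it is at most $2n^{-c}$ whp contain no large clique, since $k_n\to\infty$. On every other ball the intensity is constant up to a factor $1+O(n^{-c})$. There the law of $\mathcal P\cap B_p$ agrees with a homogeneous law up to a factor $1+o(1)$, apart from the event of having more than $\ln^2n$ points, which has probability $O(n^{-3})$. So the estimates of Section 4 apply, up to these errors.

Call $p$ *hot* if $K_p$ is large and lies in $B(p;5)$. By the separation just proved, whp every $p$ such that $B(p;2)$ contains a large clique is hot.

**Lemma 5.1.** *Fix $\gamma_1>0$, and let $\kappa$ be small enough. Whp every hot $p$ satisfies $\#K_p+\operatorname{def}\le\omega$. Moreover, whp $K_p$ is $\gamma_1$-uniform for every hot $p$ such that $B_p$ contains more than $\omega$ points.*

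*Proof.* Let $q_m(p)=\mathbb P(\#K_p\ge m)$, and let $k$ be the largest integer with $\sum_pq_k(p)\ge\ln k_n$. The balls split into boundedly many families of disjoint balls, so $\omega\ge k$ whp. In particular $k\le(1+o(1))k_n$.

For $(1-\kappa)k_n\le m\le2k_n$ put $j=\max(1,k+1-m)$. Then $j\le\min(\kappa_1,\kappa_2)m$ and $\sum_pq_{m+j}(p)<\ln k_n$. Suppose that $\omega\ge k$ and that a hot $p$ with $\#K_p=m$ violates the lemma. Then either $\operatorname{def}\ge j$, or $K_p$ is not $\gamma_1$-uniform and $\#O\ge j$. By Proposition 4.1 and (4.6), the expected number of such pairs $(p,m)$ is at most $Ck_ne^{-ck_n^{1/3}}\ln k_n+o(1)$, which tends to 0. ∎

### 5.2 The sparse case

Suppose that $\chi(\mathcal P)>\omega$, and take a vertex-critical induced subgraph $\Gamma$ with $\chi(\Gamma)=\omega+1$. It is connected and has minimum degree at least $\omega$. If two of its points were more than 2 apart, then two would be at a distance in $(2,3]$. Their disjoint neighbourhoods would put $2\omega$ points in a ball of radius 4, contrary to (R1). (This argument is as in [9, Lemma 6.2].) Hence whp, and in any dimension,
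$$\Gamma\text{ has diameter at most 2 and has }(1+o(1))k_n\text{ points.}\tag{5.2}$$

The points missed by a maximum matching in the complement of $\Gamma$ form a clique. Its size is at least $2\chi(\Gamma)-\#\Gamma=(1-o(1))k_n$. So $\Gamma\subseteq B_p$ for a hot $p$, and $K_p$ is $\gamma_1$-uniform by Lemma 5.1.

Take $\gamma_1$ small in terms of $\varepsilon$. A point more than $\varepsilon$ away from $A(K_p)$ is compatible with every point of a cap of $o+D$ of area at least $c$. It is therefore compatible with at least $ck_n$ points of $K_p$. As $B_p$ holds only $(1+o(1))k_n$ points, such a point cannot have degree $\omega$ in $\Gamma$.

So $\Gamma$ lies in the union of $K_p$ and its shell. This gives $\chi(\Gamma)\le\#K_p+\operatorname{def}\le\omega$, a contradiction.

### 5.3 Two lemmas for the intermediate case

Choose constants $b<\beta<\beta'<e^{s(t)}$ and $\tau<1$ with $\tau\beta'>1$. The remaining constants will be chosen in the order $\varepsilon_1,a,\gamma_1,\kappa,\varepsilon_2,\varepsilon_3,R,J$.

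Take a centre $o$ and a grid of square cells of side $a$. A cell is *inner* if all its points have height at most $-\tau\varepsilon_1$. Given $R'$, a cell is *outer* if it contains a point with height in $(\varepsilon_1,R']$. A *pattern* consists of one inner cell and any number of outer cells, pairwise more than 1 apart.

**Lemma 5.2.** *For all small enough $\varepsilon_1$ there is $a>0$ with the following property. For every $o$ and $R'$, the patterns can be given nonnegative weights so that each outer cell has total weight at least 1 and each inner cell has total weight at most $\beta$.*

*Proof.* Take $o=0$, and suppose that no such weights exist. By Farkas' lemma there are numbers $y_Q\ge0$ on the outer cells and $y'_Q\ge0$ on the inner cells such that $\sum y_Q>\beta\sum y'_Q$, while in each pattern the numbers $y_Q$ sum to at most the number $y'_Q$ of its inner cell. Scale them so that $\sum y_Q\le1$.

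Fix $\tau<\tau_1<\tau_2<1$, and define
$$\Phi(x)=\begin{cases}(1-2\tau_1\varepsilon_1)x,&x\in D,\\(1+2\tau_2\varepsilon_1)x,&x\notin D.\end{cases}$$
Let $x\in D$ and $y\notin D$ be compatible, and let $l$ be a linear functional of norm 1 with $l(y-x)>1$. Then $l(-x)\le\frac12<l(y)$, so
$$\|\Phi y-\Phi x\|>1+(\tau_2-\tau_1)\varepsilon_1 .$$
The same bound clearly holds for two compatible points outside $D$. Hence, for small $a$, compatible points map to cells more than 1 apart. Also $\Phi(D)$ is covered by inner cells, and $\Phi(D^c)$ covers the outer cells.

Let $Q(x)$ be the cell containing $\Phi x$. Put $\varphi(x)=1-y'_{Q(x)}$ on $D$. Off $D$, put $\varphi(x)=y_{Q(x)}$ if $Q(x)$ is outer, and $\varphi(x)=0$ otherwise. Then $\varphi$ is feasible, and Lemma 2.1 gives
$$(1+2\tau_2\varepsilon_1)^{-2}\sum y_Q\le b\,(1-2\tau_1\varepsilon_1)^{-2}\sum y'_Q .$$
For small $\varepsilon_1$ this is a contradiction. ∎

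**Lemma 5.3.** *For each $\kappa$ there is $\varepsilon_2>0$ such that the following holds for all small enough $\varepsilon'$. For every tidy $(1+\varepsilon')$-feasible $\varphi$ there is an $R$ such that whp $M(V,\varphi)\le(1-\varepsilon_2)k_n$, where $V$ is the set of points of $\mathcal P$ more than $R$ away from all large cliques.*

*Proof.* If $\xi(\varphi,t)\le(1-2\varepsilon_2)f_\omega(t)$, apply (R1). Otherwise apply Lemma 2.2 to $\varphi((1+\varepsilon')\,\cdot)$. It shows that $\int\varphi(1-\varphi)$ is as small as we wish, provided $\varepsilon_2$ and $\varepsilon'$ are small.

The set $\{\varphi>\frac12\}$ has diameter at most $1+\varepsilon'$. Shrink its convex hull by the factor $1+\varepsilon'$ about one of its points, obtaining a set $W$ of diameter at most 1. Then $\varphi'=\varphi1_{W^c}$ is tidy, is at most 1, and has arbitrarily small integral. Since $\Lambda_{\varphi'}(y)\le(e^y-1)\int\varphi'$, we may arrange that $\xi(\varphi',t)\le\kappa f_\omega(t)/3$. By (R1), whp $M(\mathcal P,\varphi')\le\kappa k_n/2$.

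Take $\varepsilon_2\le\kappa/2$. If a translate of $\varphi$ sums to more than $(1-\varepsilon_2)k_n$ over $\mathcal P$, then the corresponding translate of $W$ contains a large clique. For $R$ large, that translate of $\varphi$ therefore vanishes on $V$. ∎

### 5.4 Completing the proof

Take $\varepsilon_1\le\varepsilon/2$ small, take $a$ from Lemma 5.2, and let $\gamma_1$ be small in terms of both. Let $\kappa$ be small in terms of $\gamma_1$. By (4.4), (4.5), (5.1) and (R6), whp every hot $p$ has a $\gamma_1$-uniform clique $K_p$, and
$$\#\big((\mathcal P\setminus K_p)\cap E\big)\le\lambda|E|+\gamma_1\lambda\tag{5.3}$$
for all elementary $E\subseteq B(p;R')$ of diameter at most 3. Here $R'$ can be any constant, since the expected number of exceptions is at most $n^{C\kappa-c+o(1)}$ with $c$ depending only on $\gamma_1$ and $t$. Also $\beta'v\lambda\le\#K_p\le C\lambda$.

Choose a maximal family of cliques $K_p$, with $p$ hot, that are pairwise at distance at least 1. They are in fact more than $R'$ apart, and every large clique is within a bounded distance of one of them. Call their centres $o$ the *hot centres*.

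**Colouring close to a hot centre.** Consider one such clique $K$, and measure heights from its centre. Call a point of $K$ *deep* if its height is at most $-\tau\varepsilon_1$. Let $Y$ be a set of points of $\mathcal P\setminus K$ of height at most $\varepsilon_1$. It is a subset of the shell. We claim that $N(Y)$ contains at least $\#Y-\operatorname{def}$ points that are not deep.

If all heights in $Y$ are at most $\tau\varepsilon_1$, then $N(Y)$ has no deep point, and the claim holds. Otherwise let $\zeta$ be as in Lemma 3.1, and put $F=\int\zeta\varrho\,d\theta$. Then $F\ge c(\varepsilon_1)>0$, and (5.3) gives
$$\#Y\le(1+2\varepsilon_1)\lambda F+C\gamma_1\lambda .$$
The points of $o+D$ that have height above $-\tau\varepsilon_1$ and are compatible with a point of $Y$ form an elementary set. By Lemma 3.1 it contains the region $-\tau\zeta(\theta+\pi)<z\le0$. So it holds at least $(1-2\varepsilon_1)\tau\beta'\lambda F-C\gamma_1\lambda$ points of $K$. Since $\tau\beta'>1$, this exceeds $\#Y$, proving the claim.

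By Hall's theorem and Lemma 5.1, the points of height at most $\varepsilon_1$ can therefore be split into at most $\omega$ independent sets, with each deep point forming a set by itself.

**Splitting the colours.** We now adapt the shifting argument of [9, Lemma 5.2]. Take $\varepsilon_2$ from Lemma 5.3 and a small $\varepsilon_3\le\varepsilon_2/2$. Let $\varphi_l$ be the functions given by (R2) for $\varepsilon_3$, and put
$$\hat\varphi_l(x)=\sup_{\|y-x\|<\varepsilon_3}\varphi_l(y).$$
These functions are tidy and $(1+3\varepsilon_3)$-feasible. By Lemma 5.3 there is $R\ge2$ such that whp
$$M(V,\hat\varphi_l)\le(1-\varepsilon_2)k_n\quad\text{for all }l,\tag{5.4}$$
where $V$ is now the set of points more than $R$ away from all hot centres.

Let $J$ be a large constant, and take $R'=10(R+3J)$. Divide the $\omega$ colours as evenly as possible into $J$ palettes. At each hot centre, list the independent sets found above so that deep points in the same inner cell are consecutive. Deal the sets cyclically to the palettes, starting with the larger palettes and giving each set its own colour.

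Subdivide the grid into fine cells of diameter less than $\varepsilon_3$. Bar palette $i$ from every fine cell that meets an annulus
$$R+3i\le\|x-o\|\le R+3i+1$$
around a hot centre. Each fine cell is barred from at most one palette. Share its uncoloured points as evenly as possible among the permitted palettes.

The points assigned to palette $i$ now fall into one *near part* around each hot centre and one *far part*. No edges join different parts. It remains to colour each part from its own palette.

**The near parts.** By (5.3), a near part has at most
$$\mu=\frac{\lambda a^2+\gamma_1\lambda}{J-1}+O(1)$$
uncoloured points in each outer cell. It has at least $(\beta'\lambda a^2-C\gamma_1\lambda)/J-1$ deep points in each inner cell.

Take $\lceil\mu x\rceil$ copies of each pattern, where $x$ is its weight in Lemma 5.2. Every outer cell occurs in at least $\mu$ copies. Every inner cell occurs in at most $\beta\mu+O(1)$ copies. Since $\beta<\beta'$, this is less than its number of deep points when $\gamma_1$ is small and $J$ is large.

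So we can give each copy its own deep point, and assign the uncoloured points to copies with at most one point per cell in each copy. Give each such point the colour of the corresponding deep point. This colouring is proper.

**The far parts.** Let $V_i$ be the far part of palette $i$. The even sharing gives $M(V_i,\varphi_l)\le M(V,\hat\varphi_l)/(J-1)+O(1)$. By (R2) and (5.4),
$$\chi(V_i)\le\frac{(1+\varepsilon_3)(1-\varepsilon_2)k_n}{J-1}+O(1)\le\lfloor\omega/J\rfloor$$
for large $J$ and $n$.

Thus $\chi(\mathcal P)=\omega$ whp, and Theorem 1.1 is proved. ∎

## 6 Remaining proofs

### 6.1 Proof of Theorem 1.2

By Theorem 1.1 it suffices to treat $\omega$. Let $\mathcal B_m(p)$ be the event that $\#K_p=m$ and that the leftmost point of $K_p$ lies in the lattice cell of $p$. Let $\mu_m$ be its probability for the homogeneous process, and put $\bar\mu_m=\sum_{i\ge m}\mu_i$. Let $N=\Theta(r^{-2})$ be the number of balls $B_p$ inside the square.

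Consider $m\sim k_n$. Whp, $\omega\ge m$ if and only if $\mathcal B_i(p)$ holds for one of these $p$ and some $i\ge m$. If such events hold at two different lattice points, then the two cliques are at distance at least 1, since otherwise each would be greater than the other. For nearby lattice points this has probability at most $n^{-2+C\kappa}$. Events at distant lattice points are independent. The Chen–Stein bound [1] gives
$$\mathbb P(\omega<m)=\exp(-N\bar\mu_m)+o(1).\tag{6.1}$$

If $D$ contains $m$ points, then, outside an event of probability $n^{-2+C\kappa}$, some $\mathcal B_i(p)$ with $i\ge m$ holds at one of boundedly many $p$. Together with (4.2), this gives
$$c\pi_m\le\bar\mu_m\le e^{Cm^{1/3}}\pi_m.\tag{6.2}$$

Let $\gamma_1\to0$ slowly. On $\mathcal B_m(0)$, outside an event of probability at most $e^{-m^{2/3}}q_m$, the clique $K=K_0$ is $\gamma_1$-uniform and (5.3) holds. The convex hull $C'$ of any clique in $B_0$ with at least $m-1$ points then satisfies
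$$m-1\le\frac mv|C'\cap(o+D)|+\lambda|C'\setminus(o+D)|+o(m),\qquad|C'|\le v .$$
Hence $C'$ is within Hausdorff distance $o(1)$ of $o+D$.

So there is a ball around $o$, of area $v-o(1)$, whose points are adjacent to all points of all such cliques. Adding or deleting a point in this ball changes $K$ by exactly that point, and does not change its leftmost point. The ball holds $(1-o(1))m$ points of $K$. The points adjacent to all of $K$ fill an area of at most $v+o(1)$.

Use the Mecke formula to count the ways of passing from $\mathcal B_m(0)$ to $\mathcal B_{m+1}(0)$ by adding one point to $K$. We obtain
$$(1+o(1))\lambda v\mu_m=(1+o(1))m\mu_{m+1}+O\big(me^{-m^{2/3}}q_m\big).$$
Sum this over indices between $m$ and $m+\sqrt m$. By (4.2) and (6.2), the errors and the remaining tail are negligible. Hence $\bar\mu_{m+1}/\bar\mu_m\to e^{-s(t)}$, uniformly for $m\sim k_n$.

Let $m_n$ be the least large $m$ with $N\bar\mu_m\le1$. By (6.2) and Stirling's formula,
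$$\ln(N\bar\mu_m)=\ln n-\lambda vH\big(m/(\lambda v)\big)+O((\ln n)^{1/3}),$$
so $m_n=f_\omega(t(n))nr^2+O((\ln n)^{1/3})$. Define $a_n=m_n+O(1)$ by $N\bar\mu_{m_n}=e^{-s(t)(m_n-1-a_n)}$. Then (6.1) gives the stated law for $k=m_n+O(1)$, and monotonicity in $k$ makes it uniform. ∎

### 6.2 Proof of Theorem 1.3

We may assume that we are in the sparse case. Put $\lambda=nr^d$, and let $\nu$ be the intensity measure of $\mathcal P$. Then $k_n\le\ln n/\ln\ln n$, so $k_n^3\lambda^2\le(\ln\ln n)^{-3}$.

Let $N_l$ be the expected number of cliques of size $l$, and let $k$ be the largest integer with $N_k\ge\ln\ln n$. Since $N_{l+1}\le C\lambda N_l$, we have $\sum_{l>k}N_l\le2\ln\ln n$. A ball $B'$ of bounded radius contains a $k$-clique with probability at least $e^{-\nu(B')}\ge c$ times the expected number of $k$-cliques in it. Using boundedly many families of disjoint balls, we get $\omega\ge k$ whp.

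Suppose that $\chi>\omega$, and take $\Gamma$ as in (5.2), with $l=\chi(\Gamma)=\omega+1$. The components of the complement of $\Gamma$ induce critical subgraphs of $\Gamma$, whose chromatic numbers add up to $l$. The singleton components form a clique $K$. Every other component has chromatic number at least 3, and there is at least one such component.

Let $Y$ be the union of these other components, and put $j=\#Y$ and $i=\chi(Y)$. By (R5), $j\ge5$ and $i\le3j/5$. Also $\#K=l-i$, which is positive by (5.2). The set $Y$ lies in the region $K^*$ of points adjacent to all of $K$.

For given $l,i,j$, the expected number of such pairs $(K,Y)$ is at most
$$\frac1{(l-i)!}\int\frac{\nu(K^*)^j}{j!}\,d\nu^{\,l-i}(K),$$
where the integral is over cliques. The region $K^*$ is covered by $C$ sets of diameter at most 1, so
$$N_l\ge\frac1{l!}\int\big(\nu(K^*)/C\big)^i\,d\nu^{\,l-i}(K).$$
Since $\nu(K^*)\le C\lambda$, the expected number of pairs is at most
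$$N_l(Cl)^i(C\lambda)^{j-i}\le N_l\big(Cl^{3/5}\lambda^{2/5}\big)^j .$$
Summing over $i$, over $j\ge5$ and over $k<l\le2k_n$ gives $O(k_n^3\lambda^2\ln\ln n)=o(1)$. ∎

## 7 Concluding remarks

Under (N) and (D), the threshold $t_0$ of [9] for the ratio $\chi/\omega$ is also the threshold for the equality $\chi=\omega$. The clique number of a unit disk graph can be found in polynomial time [4]. So, below the threshold, the chromatic number of a random unit disk graph can whp be computed exactly in polynomial time.

The natural general statement is that $\chi(G_n)=\omega(G_n)$ whp below $t_0$ for every dimension, norm and bounded density. We have not proved this, and in that generality we have only Theorem 1.3. In the plane a single good diameter suffices to cut a set that violates Hall's condition. For $d\ge3$ the cut would have to follow a hypersurface in the sphere of directions, and it is no longer likely that such a cut can be made free of points.

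Polygonal norms and the critical case $t=t_0$ are also left open. Finally, our results hold with high probability, whereas those of [9] hold almost surely.
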